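# A short proof of the Bañuelos–Osękowski inequality for Lévy multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos and Osękowski proved an analogue of the Astala–Eremenko–Hamilton inequality for Lévy multipliers by martingale methods. We prove their theorem, with the same constants and in the same generality, using only the contraction principle, Plancherel's theorem and elementary integration.

## 1. Introduction

Let $\nu$ be a Lévy measure on $\mathbb R^d$, that is, $\nu\ge0$, $\nu(\{0\})=0$ and $\int\min(|z|^2,1)\,d\nu<\infty$. Let $\mu\geq 0$ be a finite measure on the unit sphere $\mathbb S$. Let $\phi,\psi$ be complex Borel functions with $|\phi|,|\psi|\le1$. The associated *Lévy multiplier* [2, 3] is

$$
m(\xi)=\frac{\frac12\int_{\mathbb S}(\xi\cdot\theta)^2\psi(\theta)\,d\mu(\theta)+\int(1-\cos\xi\cdot z)\,\phi(z)\,d\nu(z)}{\frac12\int_{\mathbb S}(\xi\cdot\theta)^2\,d\mu(\theta)+\int(1-\cos\xi\cdot z)\,d\nu(z)},\tag{1}
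$$

with $m(\xi)=0$ where the denominator vanishes. Define $T_m$ by $\widehat{T_mf}=m\hat f$.

**Theorem** (Bañuelos–Osękowski [5, Theorem 1.2]). *If $E\subseteq D\subseteq\mathbb R^d$ are measurable and $|D|<\infty$, then*

$$
\int_{D\setminus E}|T_m\chi_E|\le
\begin{cases}
|E|+|E|\ln\dfrac{|D|}{2|E|}, & |E|<|D|/2,\\[3mm]
|D\setminus E|+\dfrac12|D\setminus E|\ln\dfrac{|E|}{|D\setminus E|}, & |E|\ge|D|/2.
\end{cases}\tag{2}
$$

The right side is read as $0$ if $E$ or $D\setminus E$ is null.

### Previous work

The theorem was motivated by the inequality of Astala [1] and Eremenko–Hamilton [9] for the Beurling–Ahlfors transform. The only proof I know is the original one in [5]. It constructs two families of Burkholder functions, defined piecewise on seven regions in all, and verifies their smoothness, concavity and majorization. It then uses a version of G. Wang's Itô-formula argument for differentially subordinate martingales, and the stochastic representation of $T_m$ from [2, 3]. Osękowski [11] used the same method for restricted weak-type bounds closely related to the second case of (2).

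A different method uses obstacle decompositions. These go back to Brézis and Strauss [7], and were applied to Riesz transforms by Ouyang, Spector and Stockdale [12]. Z. Wang [13] constructs such a decomposition on graphs by the contraction principle.

The closest work is by Bañuelos, Hormozi and Volberg [4], who prove $\lambda|\{|T_mf|>\lambda\}|\le2\|f\|_1$. Integrating that bound over levels puts the coefficient $2$ in front of the logarithm, whereas (2) requires $1$ and $\frac12$. The soft-thresholding contraction and the cancellation of squares in Section 3 below also appear in [4, §2 and Lemma 3.2].

Obtaining sharp inequalities by integrating a weak-type functional over levels is a known device; see [6, 10].

### What is new

We derive both cases of (2) from a single inequality, (6) below, which is modelled on Burkholder's weak-type inequality for martingales [8]. There are two simplifications.

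* We regularize the multiplier first. The obstacle decomposition is then one exact fixed point with an explicit majorant. The second equation and the weak limits used in [4] are not needed.
* Inequality (6) controls a truncated square of $|h|+|Th-c|$. The term $|h|$ gives the exact constant in the first case of (2). The shift $c$ gives the second case by duality, replacing the exponential Burkholder function of [5].

The proof occupies Sections 2–4 and uses no result from the cited papers. Its first step is essentially the approximation made in [5, §3]. Sections 3 and 4 replace the entire probabilistic argument.

## 2. Reduction to finite measures

Let $X=L^1\cap L^2(\mathbb R^d;\mathbb C)$, with norm $\|\cdot\|_1+\|\cdot\|_2$. Let $\sigma\ge0$ be an even measure of mass $q<1$, and let $\tau$ be an even complex measure with $|\tau|\le\sigma$. Put

$$
Pf=\sigma*f,\qquad Kf(x)=\int\big(f(x)-f(x-z)\big)\,d\tau(z),\qquad T=K(I-P)^{-1}.\tag{3}
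$$

Since $\|P\|_{X\to X}\le q<1$, the operator $T$ is bounded on $X$. Its symbol is

$$
M(\xi)=\frac{\int(1-\cos\xi\cdot z)\,d\tau}{1-q+\int(1-\cos\xi\cdot z)\,d\sigma}.
$$

Now $|M|\le1$, $M(0)=0$, and $M$ is even. So for $f,h\in X$ we have, respectively,

$$
\|Tf\|_2\le\|f\|_2,\qquad\int Tf=0,\qquad\int h\,Tf=\int f\,Th.\tag{4}
$$

Directly from (3), for $u\in X$,

$$
|Ku|\le P|u|\quad\text{a.e. on }\{u=0\}.\tag{5}
$$

*It suffices to prove (2) for the operators $T$ in (3).* To see this, fix $\varepsilon>0$. Let $\alpha$ be the even part of the finite measure

$$
\chi_{\{|z|>\varepsilon\}}\,\nu+\varepsilon^{-2}\,(\text{image of }\mu\text{ under }\theta\mapsto\varepsilon\theta).
$$

Define $\beta$ in the same way from $\phi\nu$ and $\psi\mu$, so that $|\beta|\le\alpha$. Dividing $\alpha$ and $\beta$ by $\varepsilon+\alpha(\mathbb R^d)$ gives an admissible pair $\sigma,\tau$, with symbol

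$$
M_\varepsilon(\xi)=\frac{\int(1-\cos\xi\cdot z)\,d\beta}{\varepsilon+\int(1-\cos\xi\cdot z)\,d\alpha}.
$$

The quantity $\varepsilon^{-2}(1-\cos\varepsilon s)$ lies in $[0,s^2/2]$ and tends to $s^2/2$ as $\varepsilon\to0$. Hence the two integrals tend to the numerator and denominator of (1). Where that denominator is zero, both integrals vanish for every $\varepsilon$.

Thus $M_\varepsilon\to m$ pointwise and boundedly. By Plancherel, $T_{M_\varepsilon}\chi_E\to T_m\chi_E$ in $L^2$, hence in $L^1(D)$, and (2) passes to the limit.

From now on, $T$ is as in (3).

## 3. The key inequality

**Lemma.** *If $h\in X$, $t>0$ and $0\le c\le t$, then*

$$
\int_{\mathbb R^d}\Big(\min\big(|h|+|Th-c|,\,t\big)^2-c^2\Big)\le2t\|h\|_1.\tag{6}
$$

The integral converges absolutely, because the integrand has modulus at most $2t(|h|+|Th|)$.

*Proof.* Define $S:\mathbb C\to\mathbb C$ by $S(re^{i\theta})=(r-t)_+e^{i\theta}$ for $r\ge0$. This map is $1$-Lipschitz, since it increases neither term on the right of

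$$
|re^{i\theta}-se^{i\omega}|^2=(r-s)^2+2rs\big(1-\cos(\theta-\omega)\big).
$$

Also $S(0)=0$. So $u\mapsto S(h+Pu)$ is a contraction of $X$. Let $u$ be its fixed point, and put $g=h+Pu-u\in X$. Then $h=g+(I-P)u$, so

$$
Th=Tg+Ku.\tag{7}
$$

By the definition of $S$,

$$
|g|\le t,\qquad u=0\ \text{ where }|g|<t,\qquad |g|+|u|=|h+Pu|.
$$

Put $\rho=|h|+P|u|-|u|$. The last identity and $\int P|u|\le\int|u|$ give

$$
|g|\le\rho,\qquad\int\rho\le\|h\|_1.\tag{8}
$$

Write $a=\min(|h|+|Th-c|,t)$ and $r=\min(\rho,t)$. We claim that

$$
a\le|Tg-c|+r.\tag{9}
$$

This is trivial where $\rho\ge t$. Where $\rho<t$ we have $|g|<t$, hence $u=0$. There (7) and (5) give

$$
|h|+|Th-c|\le|Tg-c|+|h|+P|u|=|Tg-c|+r,
$$

which proves (9).

For any $a,r\in[0,t]$ we have $a^2\le(a-r)_+^2+2tr-r^2$. Indeed, the right side equals $a^2+2r(t-a)$ if $a\ge r$, and it is at least $r^2$ if $a<r$. Combining this with (9) and $|g|\le r\le\rho$ gives

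$$
a^2-c^2\le|Tg-c|^2-c^2+2t\rho-|g|^2
=\big(|Tg|^2-|g|^2\big)-2c\operatorname{Re}Tg+2t\rho .
$$

By (4) and (8), the integral of the right side is at most $2t\|h\|_1$. ∎

## 4. Proof of the theorem

Put $F=D\setminus E$. We may assume $|E|,|F|>0$. In both cases we use the identity

$$
y=\int_0^\infty\min(y,t)^2\,\frac{dt}{2t^2}\qquad(y\ge0).\tag{10}
$$

### Case 1: $|E|<|D|/2$

Let

$$
J(t)=\int_F\min(|T\chi_E|,t)^2 .
$$

Clearly $J(t)\le t^2|F|$, and $J(t)\le|E|$ by (4). For $t\le1$, apply (6) with $h=\chi_E$ and $c=0$. The integrand is nonnegative and equals $t^2$ on $E$, so $J(t)\le(2t-t^2)|E|$.

Set $s=2|E|/|D|<1$. By (10),

$$
\begin{aligned}
\int_F|T\chi_E|=\int_0^\infty J(t)\,\frac{dt}{2t^2}
&\le|F|\int_0^s\frac{dt}2+|E|\int_s^1\Big(\frac1t-\frac12\Big)dt+|E|\int_1^\infty\frac{dt}{2t^2}\\
&=\frac{s|D|}2+|E|\ln\frac1s\\
&=|E|+|E|\ln\frac{|D|}{2|E|}.
\end{aligned}
$$

### Case 2: $|E|\ge|D|/2$

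Choose $h$ with $|h|=\chi_F$ and $h\,T\chi_E=|T\chi_E|$ on $F$. Put $G=Th$. By (4),

$$
\int_F|T\chi_E|=\int_E\operatorname{Re}G,\qquad\int G=0,\qquad\|G\|_2^2\le|F|.
$$

Set $c=|F|/(2|E|)\le\frac12$, and now let

$$
J(t)=\int_{\mathbb R^d}\Big(\min(|G-c|,t)^2-\min(c,t)^2\Big).
$$

For $t\le c$, clearly $J(t)\le0$. For $t\ge c$, inequality (6) gives $J(t)\le2t|F|$, and also

$$
J(t)\le\int\big(|G-c|^2-c^2\big)=\|G\|_2^2\le|F|.
$$

Hence, by (10),

$$
\int\big(|G-c|-c\big)=\int_0^\infty J(t)\,\frac{dt}{2t^2}
\le|F|\int_c^{1/2}\frac{dt}t+|F|\int_{1/2}^\infty\frac{dt}{2t^2}
=|F|\ln\frac{|E|}{|F|}+|F|.\tag{11}
$$

Fubini's theorem applies here. For fixed $x$ the integrand has constant sign in $t$, so the double integral of its modulus is $\int\big||G-c|-c\big|\le\|G\|_1$.

Finally, $|G-c|+\operatorname{Re}G-c$ is nonnegative and is at least $2(\operatorname{Re}G-c)$. Since $\int G=0$,

$$
2\int_E(\operatorname{Re}G-c)\le\int\big(|G-c|+\operatorname{Re}G-c\big)=\int\big(|G-c|-c\big).
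$$

Using (11) and $c|E|=|F|/2$, we conclude that

$$
\int_F|T\chi_E|=\int_E\operatorname{Re}G\le|F|+\frac12|F|\ln\frac{|E|}{|F|}.
$$

This completes the proof of the theorem. ∎

## 5. A remark on sharpness

This section is not needed for the theorem. The separate sharpness statement [5, Theorem 1.3] is proved there with laminates. As stated, it also follows from an explicit example with $|E|=|D|/2$, where the right side of (2) equals $|E|$.

Let $m(\xi)=(\xi_1^2-\xi_2^2)/|\xi|^2$, so that $T_m$ is the real part of the Beurling–Ahlfors transform. For $0<\delta<\frac12$ and $N\in\mathbb N$, put

$$
k_N(y)=\chi_{(0,1/2)}(y)\operatorname{sgn}\sin(4\pi Ny),\qquad v(x)=\chi_{(0,\delta)}(x_1)\,k_N(x_2).
$$

Take $D=(0,\delta)\times(0,\frac12)$ and $E=\{v=1\}$. Then $D$ lies in the unit disc, $|E|=|D|/2$, and

$$
2\big(T_m\chi_E-\chi_{D\setminus E}\big)=(T_m-I)\chi_D+(T_m+I)v .
$$

Since $m(\xi_1/\delta,\xi_2)\to1$ a.e. as $\delta\to0$, Plancherel and rescaling give $\|(T_m-I)\chi_D\|_2^2=o(|D|)$.

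For fixed $\delta$, integrating first in $\xi_1$ gives

$$
\|(T_m+I)v\|_2^2=\int w(\xi_2)\,|\hat k_N(\xi_2)|^2\,d\xi_2 ,
$$

where $w$ is bounded and independent of $N$. It vanishes at infinity, because $m\to-1$ as $|\xi_2|\to\infty$ for fixed $\xi_1$. The integral tends to $0$ as $N\to\infty$, since $\|k_N\|_2$ is constant and $\hat k_N\to0$ pointwise and boundedly.

Given $\eta<1$, we can therefore choose $\delta$ and then $N$ so that $\|T_m\chi_E-\chi_{D\setminus E}\|_2\le(1-\eta)|E|^{1/2}$. By Cauchy–Schwarz,

$$
\int_{D\setminus E}|T_m\chi_E|\ge\eta|E|=\eta|E|\ln\frac{e|D|}{2|E|}.
$$

A rotation by $\pi/4$ gives the same conclusion for the imaginary part of the transform.
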